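\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Iterated Nash transforms normalize\\ differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\parag{Abstract} Repeating the normalized Nash transform does not always desingularize a complex space $X$. We prove that, in every dimension $n$, it nevertheless normalizes differential forms. Locally on $X$, after finitely many steps, every form or covariant tensor having the universal pull-back property becomes a section of Barlet's sheaf $\alpha$, and it is a K\"ahler tensor one step later. The same conclusion holds for the holomorphic forms of degrees $n$ and $n-1$ and the $m$-canonical forms of a desingularization, and for all its holomorphic forms when $X$ has rational singularities. We deduce a bound for Mather discrepancies which holds for all divisors at once, and vanishing theorems for the Nash line bundles in the limit.

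\parag{AMS classification} 32 S 45 - 32 C 15 - 14 E 15 - 14 F 10.

\parag{Key words} Iterated Nash transforms - Universal pull-back property - $h$-differentials - Integral dependence - Mather discrepancy.

\section*{Introduction}

Which meromorphic differential forms on a reduced complex space $X$ become holomorphic when the normalized Nash transform is repeated?

The question comes from Barlet [B.17], who looks for an analogue, for differential forms, of the normalization of functions. He introduces the sheaf $\alpha_X^\bullet$ of locally bounded forms and shows that the modification attached to it is the normalized Nash transform. If $\tau_k : X_k \to X$ is the $k$-th iterate of this transform, he observes that the sheaves $(\tau_k)_*\alpha^\bullet_{X_k}$ form a locally stationary increasing sequence. Call its limit $\alpha_\infty^\bullet$. When some $X_k$ is smooth, $\alpha^\bullet_\infty$ is the sheaf $L_X^\bullet$ of forms holomorphic on a desingularization.

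The conjecture that some $X_k$ is always smooth goes back to Semple [Se.54] and Nash. For surfaces it was proved by Spivakovsky [Sp.90], building on Hironaka [H.83]. It is false in every dimension $\geq 4$, by Castillo, Duarte, Leyton-\'Alvarez and Liendo [C.24], and its version without normalization is false in dimension $3$ [C.25]. The general positive results that we know in higher dimension follow one valuation at a time: divisorial valuations in [H.83], and monomial valuations of maximal rank on toric varieties in [G-T.14].

A second aim of [B.17] is a maximal sheaf of forms admitting a pull-back by all holomorphic maps (see the erratum in [B.20]). We denote this sheaf by $\gamma_X^\bullet$. In the algebraic category it is the sheaf of $h$-differentials of Huber and J\"order [H-J.14]. It is in general larger than $\alpha_X^\bullet$ on a normal space.

Our main result, theorem \ref{main}, joins these two aims: {\bf for every $X$, in every dimension, $\gamma_X^\bullet \subset \alpha_\infty^\bullet$.} It holds for all covariant tensors, whether or not the sequence $(X_k)$ stops, and also for Nash transforms without normalization. For the normalized transforms, and $n = \dim X$, we deduce:
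\begin{itemize}
\item The equality $\alpha_\infty^p = L_X^p$ for $p = n$ and $p = n-1$, its analogue for pluricanonical forms, and the equality in all degrees when $X$ has rational singularities (theorem \ref{forms}).
\item For algebraic $X$, a single index $k$ such that the Mather discrepancy over $X_k$ of {\bf every} divisor is at most its discrepancy over the canonical model of $X$ (corollary \ref{mather}).
\item The cohomology of the canonical bundle of a desingularization is the direct limit of the cohomology of the Nash line bundles (theorem \ref{coh}).
\end{itemize}
We do not settle the conjecture for threefolds, and we assert nothing about the equality $\alpha^p_\infty = L^p_X$ for $1 \leq p \leq n-2$ and arbitrary singularities.

The proof has two parts. A tensor with universal pull-back satisfies an integral dependence equation over the jets of some finite order $N$ (section 3), and $N$ successive Nash transforms carry a non-degenerate jet of order $N$ (section 4). The use of Taylor expansions in a frame of the Nash bundle is in the spirit of [Se.54], [N.75] and [H.83]. The new difficulty is that the frame may change at every step. We pass to valuation rings of rank one by cutting at prime ideals, a device familiar from [Bh-M.21]. The last section gives some examples.

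\section{Tensors with universal pull-back}

\parag{Conventions and Notations}
\begin{itemize}
\item Complex spaces are reduced. We work near compact sets and use [H.64] freely. A desingularization of a reducible space is a disjoint union of desingularizations of its components.
\item A tensor of degree $q \geq 1$ on a manifold is a section of $(\Omega^1)^{\otimes q}$. Forms are the alternating tensors, and an $m$-canonical form in dimension $n$ is a tensor of degree $mn$. A {\bf K\"ahler tensor} on $X$ is, locally, the restriction to $X_{reg}$ of a holomorphic tensor on an ambient manifold.
\item $L_X^{(q)}$ is the coherent sheaf of tensors which are holomorphic on one, and hence on any, desingularization of $X$.
\item $\alpha_X^{(q)} \subset L_X^{(q)}$ is the sheaf of holomorphic tensors on $X_{reg}$ whose norm, for the metric induced by a local embedding, is locally bounded on $X$. For all these sheaves an exponent without parentheses denotes the alternating part.
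\end{itemize}

Let $X$ be pure dimensional and let $\nu : X' \to X$ be a proper modification such that $X'$ is normal and $\N := \nu^*\Omega^1_X/torsion$ is locally free. The normalized Nash transform is the smallest such modification. Then
\begin{equation}\label{alpha}
\alpha_X^{(q)} = \nu_*(\N^{\otimes q}).
\end{equation}
Indeed, a local embedding of $X$ makes the dual of $\N$ a sub-bundle of a trivial bundle. So the induced metric extends to a continuous hermitian metric on $\N$, and (\ref{alpha}) follows from the properness of $\nu$ and Riemann's extension theorem. In particular $\alpha_X^{(q)}$ is coherent.

\begin{defn}
A {\bf universal tensor} of degree $q$ on $X$ assigns to each holomorphic map $f : W \to X$ from a complex manifold a holomorphic tensor $\omega_f$ of degree $q$ on $W$, in such a way that $\omega_{f\circ g} = g^*\omega_f$ for every holomorphic map $g : W' \to W$ of manifolds. The universal tensors form an $\Oc_X$-module $\gamma_X^{(q)}$.
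\end{defn}

Universal tensors can be pulled back by any holomorphic map, and an ambient tensor defines one. Any theory of forms with a functorial pull-back which is the usual one on manifolds maps to $\gamma^\bullet$. This is the sense in which $\gamma^\bullet$ is maximal. The definition is the analytic version of [H-J.14, Theorem 1].

\begin{lemma}\label{lift}
Let $\pi : Y \to X$ be proper and surjective, and let $f : W \to X$ be a holomorphic map from a connected manifold. There exist a connected manifold $W'$, a proper surjective map $g : W' \to W$ and a map $h : W' \to Y$ with $\pi h = fg$. The map $g^*$ is injective on holomorphic tensors.

Consequently a universal tensor is determined by its restriction to $X_{reg}$, and $\gamma_X^{(q)} \subset L_X^{(q)}$.
\end{lemma}

\parag{Proof} The images in $W$ of the irreducible components of $W\times_X Y$ are closed analytic subsets covering $W$, so one of them is $W$. Take for $W'$ a desingularization of that component. The map $g$ is a submersion at some point, so $g^*$ is injective. Now take for $\pi$ a desingularization. If $\omega$ is zero on $X_{reg}$, then $\omega_\pi = 0$, so $g^*\omega_f = h^*\omega_\pi = 0$. \fin

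\begin{lemma}\label{crit}
Let $S \subset X$ be a nowhere dense closed analytic subset. Let $\pi : Y \to X$ be a desingularization which is an isomorphism over $X\setminus S$ and such that $E := \pi^{-1}(S)$ is a divisor with simple normal crossings. A holomorphic tensor $\theta$ on $Y$ whose pull-back to each component of $E$ is zero comes from a universal tensor on $X$.
\end{lemma}

\parag{Proof} Let $f : W \to X$ with $W$ connected. If $f(W) \subset S$, put $\omega_f := 0$. Otherwise $\pi^{-1}f$ is a meromorphic map, holomorphic outside a set of codimension $2$, and we let $\omega_f$ be the Hartogs extension of the pull-back of $\theta$.

For $g : W' \to W$ with $W'$ connected, the equality $\omega_{fg} = g^*\omega_f$ is clear unless $f(W) \not\subset S$ and $fg(W') \subset S$. In that case lemma \ref{lift} gives $g_1 : W_1 \to W$ and $h_1 : W_1 \to Y$, and $g_1^*\omega_f = h_1^*\theta$ by density. Applied to $g_1$ and $g$, it gives a surjection $g_2 : W_2 \to W'$ and a map $h_2 : W_2 \to W_1$ with $g_1h_2 = gg_2$. As $h_1h_2$ takes its values in a component of $E$, we get $g_2^*g^*\omega_f = (h_1h_2)^*\theta = 0$. So $g^*\omega_f = 0$. \fin

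\section{Definition of the sheaf $\alpha_\infty^\bullet$}

From now on $X$ has pure dimension $n \geq 2$.

\begin{defn}
A {\bf Nash tower} over $X$ is a sequence of proper modifications $\nu_k : X_{k+1} \to X_k$, with $X_0 = X$, such that each sheaf
$$\N_k := \nu_k^*\Omega^1_{X_k}/torsion$$
is locally free on $X_{k+1}$. The tower is {\bf normal} if $X_k$ is normal for $k \geq 1$.
\end{defn}

The iterated Nash transforms and the iterated normalized Nash transforms are the two main examples. We write $\tau_k : X_k \to X$ for the composed map.

A holomorphic map has a locally bounded differential, so the coherent sheaves $(\tau_k)_*\alpha^{(q)}_{X_k}$ increase with $k$ inside $L_X^{(q)}$. The sequence is therefore stationary near any compact set. We denote its union by $\alpha_\infty^{(q)}$.

\begin{thm}\label{main}
For every Nash tower over $X$ and every $q \geq 1$ we have
$$\gamma_X^{(q)} \subset \alpha_\infty^{(q)}.$$
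Thus for each compact set $C \subset X$ there is an integer $k$ such that every germ of universal tensor of degree $q$ at a point near $C$ is locally bounded on $X_k$. If $X_{k+1}$ is normal, such a tensor is a section of $\N_k^{\otimes q}$, and hence a K\"ahler tensor on $X_{k+1}$.
\end{thm}

The last two assertions follow from the first, by stationarity and (\ref{alpha}). The first one is proved at the end of section 4.

\section{Integral dependence equations over jets}

In this section $(X,x)$ is an irreducible germ, not necessarily normal, and $A := \Oc_{X,x}$. We put $t = (t_1,\dots,t_n)$. For a prime ideal $P \subset A$, with associated germ $Z$, let $K_P$ be the fraction field of $A/P$ and let $\Omega_P := \Omega^1_{Z,x}\otimes K_P$. For $P = 0$ we write $K$ and $\Omega_K$.

The restriction of $\omega \in \gamma^{(q)}_{X,x}$ to $Z$ is a germ of $L_Z^{(q)}$, so it defines an element $\omega_P \in \Omega_P^{\otimes q}$. We say that $\omega$ {\bf vanishes on an ideal} $\ga \subset A$ if its restriction to the zero set of $\ga$ is the zero universal tensor. By lemma \ref{lift} it suffices for this that $\omega_P = 0$ for the minimal primes $P$ of $\ga$. For $\ga = A$ there is no condition.

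\subsection{The algebra of jets}

Call $x_1,\dots,x_n \in K$ {\it coordinates} if their differentials form a basis of $\Omega_K$. Let $\partial_1,\dots,\partial_n$ be the dual derivations of $K$; they commute. For a $K$-algebra $B$, a {\bf Taylor map} is a ring homomorphism $T : K \to B[[t]]$ such that $T(g)$ has constant term $g$ and
\begin{equation}\label{chain}
\frac{\partial T(g)}{\partial t_j} = \sum_{i=1}^n T(\partial_i g)\,\frac{\partial T(x_i)}{\partial t_j} \qquad \forall g \in K,\ \forall j.
\end{equation}
This notion does not depend on the coordinates. Given $u_1,\dots,u_n \in B[[t]]$ without constant terms, there is exactly one Taylor map with $T(x_i) = x_i + u_i$, namely
\begin{equation}\label{taylor}
T(g) = \sum_{a \in \mathbb{N}^n} \frac{\partial^a g}{a!}\,u^a .
\end{equation}
Uniqueness follows from (\ref{chain}) by induction on the degree in $t$.

Let $\mathcal{B}$ be the polynomial ring over $K$ in indeterminates $u_{i,b}$, for $1 \leq i \leq n$ and $b \in \mathbb{N}^n\setminus\{0\}$. Let $\Phi : K \to \mathcal{B}[[t]]$ be the Taylor map given by $u_i = \sum_b u_{i,b}t^b$. Every Taylor map is obtained from $\Phi$ by a $K$-algebra homomorphism $\mathcal{B} \to B$.

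Let $J_N \subset \mathcal{B}$ be the subring generated by the coefficients of degree $\leq N$ of the series $\Phi(g)$, $g \in A$. Substituting $\Phi(g)$ for $g$ and $d_t\Phi(g)$ for $dg$ turns $\omega \in \Omega_K^{\otimes q}$ into a tensor $\Phi^*\omega$ in $dt_1,\dots,dt_n$, with components in $\mathcal{B}[[t]]$.

\begin{prop}\label{jets}
Let $\omega \in \gamma^{(q)}_{X,x}$. There is an integer $N \geq 1$ such that the components of $\Phi^*\omega$ at $t = 0$ are integral over $J_N$.
\end{prop}

The proof occupies the rest of this section.

\subsection{Formal discs}

Let $B$ be a $\C$-algebra. A {\bf $B$-disc} is a $\C$-algebra homomorphism $\varphi : A \to B[[t]]$ such that each derivation $(\partial/\partial t_j)\circ\varphi$ factors through $d : A \to \Omega^1_{X,x}$. This condition is preserved by homomorphisms $B \to B'$.

If $B = F$ is a field and $P := \ker\varphi$, then $\varphi$ extends to $K_P$ and to $\Omega_P$. For a universal tensor $\omega$ we define $\varphi^*\omega$ as the image of $\omega_P$. Its components lie a priori in the fraction field of $F[[t]]$. The construction is $A$-linear in $\omega$ and commutes with extensions of $F$.

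\begin{lemma}\label{local}
Let $\omega \in \gamma^{(q)}_{X,x}$ vanish on $\ga$, and let $P$ be a prime ideal. There is an integer $e = e(P) \geq 1$ with the following property. For every valuation ring $V$ of $K_P$ containing $A/P$, the tensor $\omega_P$ is
\begin{enumerate}[i)]
\item a finite sum of terms $c\,dy_1\otimes\dots\otimes dy_q$ with $c, y_i \in V$;
\item a finite sum of terms $c\,\frac{dy_1}{y_1}\otimes\dots\otimes\frac{dy_q}{y_q}$ with $y_i \in K_P^*$ and $c^e \in \ga V$.
\end{enumerate}
\end{lemma}

\parag{Proof} If $\ga \subset P$ then $\omega_P = 0$. Otherwise take a projective desingularization $\tilde Z$ of the scheme ${\rm Spec}\,A/P$ on which $\ga$ defines a divisor with simple normal crossings. Let $e \geq 1$ bound the multiplicities of this divisor. The analytification of $\tilde Z$ is a desingularization of the germ $Z$.

By properness $V$ contains the local ring $R$ of a closed point $y$ of $\tilde Z$. Choose regular parameters $y_1,\dots,y_d$ of $R$ with $\ga R = (y_1^{e_1}\cdots y_s^{e_s})$ and $1 \leq e_i \leq e$. They are analytic coordinates at $y$. Write
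$$\omega_P = \sum_I c_I\,dy_{i_1}\otimes\dots\otimes dy_{i_q}, \qquad c_I \in K_P .$$
The $c_I$ are holomorphic at $y$, and the analytic local ring is faithfully flat over $R$. So $c_I \in R$, which gives i).

For $i \leq s$ the pull-back of $\omega$ to $\{y_i = 0\}$ is zero, so $y_i$ divides $c_I$ whenever $i$ does not occur in $I$. Hence $y_1\cdots y_s$ divides $c_I\,y_{i_1}\cdots y_{i_q}$ for every $I$, which gives ii). \fin

Given a non-archimedean absolute value on $F$ and $0 < r < 1$, we put $\|\sum c_bt^b\|_r := \sup |c_b|r^{|b|}$. For a set of series, or for the components of a tensor, we take the supremum.

\begin{lemma}\label{cauchy}
Let $F$ be a field, $\varphi$ an $F$-disc with kernel $P$, and let $\omega \in \gamma^{(q)}_{X,x}$ vanish on $\ga$. The components of $\varphi^*\omega$ are in $F[[t]]$. If moreover $F$ has a non-archimedean absolute value for which all the coefficients of all the series $\varphi(g)$, $g \in A$, have absolute value $\leq 1$, then
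\begin{equation}\label{est}
\|\varphi^*\omega\|_r \leq r^{-q}\,\|\varphi(\ga)\|_r^{1/e(P)} \qquad \forall r \in\, ]0,1[.
\end{equation}
\end{lemma}

\parag{Proof} The localization of $F[[t]]$ at a prime of height one is a valuation ring containing $\varphi(A)$ and stable under the $\partial/\partial t_j$. By lemma \ref{local} i) it contains the components of $\varphi^*\omega$. The first assertion follows, as $F[[t]]$ is noetherian and normal.

For (\ref{est}) we may enlarge $F$ so that it is complete and its absolute value takes every positive real value. The Tate algebra $\mathbb{T}$ of the closed polydisc of radius $r$ is noetherian and factorial [B-G-R.84, 5.2.6]. It contains $\varphi(A)$ and is stable under the $\partial/\partial t_j$. So the same argument shows that the components of $\varphi^*\omega$ are in $\mathbb{T}$.

The norm $\|\ \|_r$ is multiplicative on $\mathbb{T}$. It extends to an absolute value on the fraction field, for which $\|\partial h/\partial t_j\|_r \leq r^{-1}\|h\|_r$, and it is $\leq 1$ on $\varphi(A)$. Apply lemma \ref{local} ii) to the corresponding valuation ring of $K_P$. \fin

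\subsection{Specialization}

Let $O \supset \C$ be a valuation ring of any rank, with maximal ideal $\gm$, fraction field $F$ and residue field $\kappa$. An $O$-disc $\varphi$ induces an $F$-disc $\varphi_F$ and a $\kappa$-disc $\varphi_\kappa$.

\begin{defn}
A universal tensor $\omega$ is {\bf continuous at} $\varphi$ if $\varphi_F^*\omega$ has its components in $O[[t]]$ and reduces to $\varphi_\kappa^*\omega$ modulo $\gm$. It is {\bf continuous} if this holds for all $O$ and all $\varphi$.
\end{defn}

The continuous tensors form an $A$-module which contains the K\"ahler tensors. We shall show that every universal tensor is continuous.

\parag{Cutting a valuation ring} Let $0 \neq \delta \in \gm$. The ideal $\gp := \bigcap_k \delta^kO$ is prime, $\delta$ is a unit in $O_\gp$, and $O$ is the inverse image in $O_\gp$ of the valuation ring $\bar O := O/\gp$. So $\omega$ is continuous at $\varphi$ as soon as it is continuous at the two discs induced over $O_\gp$ and over $\bar O$.

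The localization of $\bar O$ at the radical of $\delta\bar O$ has rank one. It defines an absolute value on the fraction field of $\bar O$ which is $\leq 1$ on $\bar O$ and satisfies $0 < |\delta| < 1$. Every element of absolute value $< 1$ is in the maximal ideal of $\bar O$.

\begin{lemma}\label{division}
Let $f \in A$ be such that $f\omega$ is continuous, and let $\varphi$ be an $O$-disc with $\varphi_\kappa(f) \neq 0$. Then $\omega$ is continuous at $\varphi$.
\end{lemma}

\parag{Proof} Put $G := \varphi(f)$ and let $\psi \in F[[t]]$ be a component of $\varphi_F^*\omega$. We know that $G\psi \in O[[t]]$. It is enough to show that $\psi \in O[[t]]$: the assertion about the reduction then follows from the one for $f\omega$, by cancelling $\varphi_\kappa(f)$.

We use induction on the order $\mu$ of the series $\varphi_\kappa(f)$. Let $G_j$ and $\psi_j$ be the homogeneous parts of degree $j$. The polynomial $G_\mu$ has an invertible coefficient. The coefficients of the $G_j$ for $j < \mu$ generate an ideal $\delta O$ with $\delta \in \gm$, where $\delta = 0$ if $\mu = 0$. If $\delta \neq 0$, we cut $O$ as above. Over $O_\gp$ the order is smaller than $\mu$, and the induction hypothesis applies. So in this case we may replace $O$ by $\bar O$, which does not change $\mu$.

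Let $M_d \subset F$ be the $O$-module generated by $1$ and the coefficients of $\psi_0,\dots,\psi_d$, with $M_{-1} := O$. We have
$$G_\mu\psi_d = (G\psi)_{d+\mu} - \sum_{j>\mu} G_j\psi_{d+\mu-j} - \sum_{j<\mu} G_j\psi_{d+\mu-j}.$$
By Gauss' lemma, the coefficients of $G_\mu\psi_d$ and those of $\psi_d$ generate the same $O$-module. Hence $M_d \subset M_{d-1} + \delta M_{d+\mu}$. Induction on $d$ gives $M_d \subset O + \delta M_{d+\mu}$, and therefore
$$M_d \subset O + \delta^kM_{d+k\mu} \qquad \forall k \geq 1.$$
If $\delta = 0$ this ends the proof. Otherwise choose $r < 1$ with $r^\mu > |\delta|$. By (\ref{est}) with $\ga = A$, the elements of $\delta^kM_{d+k\mu}$ have absolute value at most $r^{-q-d}(|\delta|r^{-\mu})^k$. This is $< 1$ for large $k$, so $M_d = O$. \fin

\begin{lemma}\label{vanishing}
Assume that $\omega$ vanishes on $\ga$ and that $f\omega$ is continuous for every $f \in \ga$. Then $\omega$ is continuous.
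\end{lemma}

\parag{Proof} Let $\varphi$ be an $O$-disc. By lemma \ref{division} we may assume $\varphi_\kappa(\ga) = 0$. Then $\varphi_\kappa^*\omega = 0$, and we must prove that all the coefficients of $\varphi_F^*\omega$ lie in $\gm$. If $\varphi(\ga) = 0$ they are zero, so assume $\varphi(\ga) \neq 0$.

For large $\mu$, the coefficients of degree $< \mu$ of the series in $\varphi(\ga)$ generate a non-zero finitely generated ideal $\delta_\mu O \subset \gm$. The primes $\gp_\mu := \bigcap_k\delta_\mu^kO$ increase with $\mu$. So the kernels of the maps $A \to (O/\gp_\mu)[[t]]$ increase too, and they are all equal to one prime $P$ for large $\mu$. Put $e := e(P)$.

Fix a degree $d$, take such a $\mu$ with $\mu > e(d+q)$, and cut $O$ with $\delta := \delta_\mu$. Over $O_\gp$ some $\varphi(f)$, $f \in \ga$, has a non-zero reduction, so $\omega$ is continuous there by lemma \ref{division}. Thus $\varphi_F^*\omega$ has its coefficients in $O_\gp$ and reduces to $\bar\varphi^*\omega$, where $\bar\varphi$ is the induced disc over the fraction field of $\bar O$.

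For $r := |\delta|^{1/\mu}$ we have $\|\bar\varphi(\ga)\|_r \leq |\delta|$. By (\ref{est}), the coefficients of degree $d$ of $\bar\varphi^*\omega$ have absolute value at most
$$r^{-q-d}\,|\delta|^{1/e} = |\delta|^{\frac1e - \frac{d+q}{\mu}} < 1 .$$
So they lie in the maximal ideal of $\bar O$, and those of $\varphi_F^*\omega$ lie in $\gm$. \fin

\parag{Proof of the proposition \ref{jets}} We first show that $\omega$ is continuous. Let $\ga$ be the ideal of those $f \in A$ for which $f\omega$ is continuous. Suppose $\ga \neq A$, and let $P_1,\dots,P_s$ be its minimal primes. Choose $f \notin P_1$ lying in $P_2,\dots,P_s$. Choose also $f' \notin P_1$ and a K\"ahler tensor $\eta$ with $f'\omega_{P_1} = \eta_{P_1}$.

The universal tensor $\omega' := f(f'\omega - \eta)$ satisfies $\omega'_{P_i} = 0$ for all $i$, so it vanishes on $\ga$. Its products with the elements of $\ga$ are continuous. By lemma \ref{vanishing} it is continuous. Hence $ff' \in \ga \subset P_1$, a contradiction.

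Now let $O$ be any valuation ring of the fraction field of $\mathcal{B}$ which contains $J_\infty := \bigcup_N J_N$. Then $\Phi_{|A}$ is an $O$-disc with kernel $0$, so the components of $\Phi^*\omega$ at $t = 0$ are in $O$. By the valuative criterion they are integral over $J_\infty$, hence over some $J_N$. \fin

\section{Jets along a Nash tower}

Fix a Nash tower, an integer $N \geq 1$ and a point $y$ of the normalization of $X_N$. Let $R$ be the local ring at $y$ and $K'$ its fraction field. For $k \leq N$ let $x_k$ be the image of $y$ in $X_k$, and let $A_k \subset R$ be the image of $\Oc_{X_k,x_k}$. The ring $A_0$ is the local ring of an irreducible component of the germ $(X,x_0)$.

For $k < N$ choose $f^k_1,\dots,f^k_n \in \Oc_{X_k,x_k}$ whose differentials form a basis of $\N_k$ at $x_{k+1}$. They are coordinates for $K'$, and the dual derivations satisfy
\begin{equation}\label{der}
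\partial_i^k(A_k) \subset A_{k+1}.
\end{equation}
These coordinates change with $k$, so we cannot iterate (\ref{der}) directly. The next lemma gets around this by changing the parametrization at each order.

\begin{lemma}\label{tower}
There is a Taylor map $T : K' \to K'[[t]]$ such that
\begin{enumerate}[i)]
\item $T(f_i^{N-1}) \equiv f_i^{N-1} + t_i$ modulo $(t)^2$;
\item for every $g \in A_0$, the coefficients of degree $\leq N$ of $T(g)$ are in $R$.
\end{enumerate}
\end{lemma}

\parag{Proof} For $m = 1,\dots,N$ we construct a Taylor map $T_m$ satisfying i), such that the coefficients of degree $\leq m$ of $T_m(g)$ are in $R$ for all $g \in A_{N-m}$. For $m = 1$ put $T_1(f_i^{N-1}) := f_i^{N-1} + t_i$ and use (\ref{taylor}) and (\ref{der}).

Assume that $T_m$ is constructed, with $m < N$, and put $k := N-m-1$. As $f_i^k \in A_k \subset A_{N-m}$, the truncation $p_i$ of $T_m(f_i^k)$ in degrees $\leq m$ belongs to $R[t]$. Define $T_{m+1}$ by $T_{m+1}(f_i^k) := p_i$. Formula (\ref{taylor}), in the coordinates $f^k$, shows that $T_{m+1} \equiv T_m$ modulo $(t)^{m+1}$. In particular i) still holds.

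For $g \in A_k$ we have
$$\frac{\partial T_{m+1}(g)}{\partial t_j} = \sum_{i=1}^n T_{m+1}(\partial_i^kg)\,\frac{\partial p_i}{\partial t_j}.$$
By (\ref{der}) $\partial_i^kg \in A_{N-m}$, so the right-hand side has its coefficients of degree $\leq m$ in $R$. Since $R$ contains $\mathbb{Q}$ and $g$, the coefficients of degree $\leq m+1$ of $T_{m+1}(g)$ are in $R$. Take $T := T_N$. \fin

\parag{Proof of the theorem \ref{main}} Let $\omega \in \gamma^{(q)}_{X,x}$. Choose $N$ so that proposition \ref{jets} holds for the restriction of $\omega$ to each irreducible component of the germ $(X,x)$. Let $y$ be a point over $x$ of the normalization of $X_N$, and keep the notation above, with $A := A_0$.

The restriction to $K$ of the map $T$ of lemma \ref{tower} is a Taylor map. So it is obtained from $\Phi$ by a $K$-algebra homomorphism $\sigma : \mathcal{B} \to K'$. By ii) we have $\sigma(J_N) \subset R$. By i), $\sigma$ sends the components of $\Phi^*\omega$ at $t = 0$ to the components of $\omega$ in the frame $df_1^{N-1},\dots,df_n^{N-1}$. The latter are therefore integral over $R$, and they belong to $R$ because $R$ is normal.

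Thus $\omega$ is a section of the pull-back of $\N_{N-1}^{\otimes q}$ near each point over $x$ of the normalization of $X_N$. By properness and (\ref{alpha}), it is a germ at $x$ of $(\tau_{N-1})_*\alpha^{(q)}_{X_{N-1}}$. \fin

\parag{Remark} The integer $N$ depends only on the germs of $X$ and $\omega$ at $x$, and not on the tower.

\section{Forms on a desingularization}

In this section the Nash tower is normal. Let $\hat K_k := \det\N_k$ be the Nash line bundle on $X_{k+1}$. Let $\pi : Y \to X$ be a desingularization as in lemma \ref{crit}, where $S$ is the singular set of $X$, and let $K_Y$ be its canonical bundle.

\begin{thm}\label{forms}
\begin{enumerate}
\item For each $m \geq 1$ and each compact set $C \subset X$ we have, near $C$ and for large $k$,
$$(\tau_{k+1})_*\big(\hat K_k^{\otimes m}\big) = \pi_*\big(K_Y^{\otimes m}\big).$$
In particular $\alpha_\infty^n = L_X^n$.
\item Let $\theta$ be a germ of $L_X^{(q)}$ and $h$ a germ of holomorphic function vanishing on $S$. For every $m \geq 1$, the product of $|h|^{1/m}$ and the norm of $\theta$ is locally bounded on $X_k$ for large $k$.
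\item We have $\alpha_\infty^{n-1} = L_X^{n-1}$.
\item If some $X_k$ has rational singularities, then $\alpha_\infty^p = L_X^p$ for all $p \geq 1$.
\end{enumerate}
\end{thm}

\parag{Proof} 1) The pull-back of an $m$-canonical form to a hypersurface is zero. So the sections of $\pi_*(K_Y^{\otimes m})$ are universal by lemma \ref{crit}, and theorem \ref{main} makes them sections of $\hat K_k^{\otimes m}$. The other inclusion follows from $\alpha \subset L$.

2) The tensor $h\,\theta^{\otimes m}$ is universal by lemma \ref{crit}. Apply theorem \ref{main}.

3) Let $\theta \in L^{n-1}_{X,x}$. Shrink $X$ so that $\theta$ is holomorphic on $Y$, the divisor $E = \pi^{-1}(S)$ has finitely many components, and some $h \in \Oc(X)$ vanishes on $S$ but on no component of $X$.

\parag{Claim} For large $k$, the pull-back of $\theta$ is zero on each component $E_i$ of $E$ whose image in $X_k$ has dimension $\leq n-2$.

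\medskip
Choose $y \in E_i$ at which all the meromorphic maps $Y \dashrightarrow X_k$ are holomorphic; this excludes countably many sets of codimension $2$ in $Y$. Let $\Lambda_k \subset \Omega^1_{Y,y}$ be the submodule generated by the pull-back of $\Omega^1_{X_k}$. It is the pull-back of $\N_k$, so it is free of rank $n$. These modules increase, so $\Lambda_k = \Lambda$ for large $k$.

Let $c$ be a component of $\theta$ in a basis of $\Lambda$. Theorem \ref{main}, applied to $h\,\theta^{\otimes m}$ at $\pi(y)$, gives $hc^m \in \Oc_{Y,y}$ for every $m$. As $\Oc_{Y,y}$ is factorial, $c \in \Oc_{Y,y}$. So near $y$ the form $\theta$ is a combination, with holomorphic coefficients, of pull-backs of K\"ahler $(n-1)$-forms on $X_k$. The claim follows.

Fix such a $k \geq 1$. The singular set $S'$ of $X_k$ has dimension $\leq n-2$. Take a desingularization $Y' \to X_k$ as in lemma \ref{crit} for $S'$, and let $D$ be a component of the inverse image of $S'$. The meromorphic map $Y' \dashrightarrow Y$ is holomorphic at the general point of $D$. If it sends $D$ to a set of dimension $\leq n-2$, the pull-back of $\theta$ to $D$ is zero. Otherwise it sends $D$ generically onto a hypersurface of $Y$ whose images in $X_k$ and in $X$ have dimension $\leq n-2$. This hypersurface is some $E_i$, and the pull-back of $\theta$ to $D$ is zero by the claim.

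By lemma \ref{crit}, $\theta$ is universal on $X_k$. Apply theorem \ref{main} to the tower starting at $X_k$ and to the compact set $\tau_k^{-1}(x)$.

4) Kebekus and Schnell [K-S.21] prove that the holomorphic forms on the regular part admit a functorial pull-back for all holomorphic maps between complex spaces with rational singularities, and that it is the usual one on manifolds. So $L_{X_k}^p = \gamma_{X_k}^p$, and we conclude as in 3). \fin

Let $E$ be a prime divisor on a smooth model $Y'$ dominating $X_{k+1}$. Its Mather discrepancy $\hat k_E(X_k)$ is the order of vanishing along $E$ of the natural map from the pull-back of $\hat K_k$ to $K_{Y'}$.

For a normal quasi-projective variety $X$, the algebra $\bigoplus_m\pi_*(K_Y^{\otimes m})$ is finitely generated by [B-C-H-M.10]. Its relative ${\rm Proj}$ is the canonical model $X^c \to X$. It has canonical singularities, and $K_{X^c}$ is relatively ample. We write $k_E(X^c)$ for the usual discrepancy of $E$ over $X^c$.

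\begin{cor}\label{mather}
Let $X$ be a normal quasi-projective variety and $(X_k)$ its iterated normalized Nash transforms. There is an integer $k$ such that
$$\hat k_E(X_k) \leq k_E(X^c)$$
for every prime divisor $E$ over $X$.
\end{cor}

\parag{Proof} Choose $m$ such that $mK_{X^c}$ is Cartier and generated by its sections relatively to $X$. Then $m\,k_E(X^c)$ is the least order along $E$ of a local section of $\pi_*(K_Y^{\otimes m})$. The sheaves in theorem \ref{forms} 1) are algebraic and increase with $k$, so one $k$ works on all of $X$. For this $k$ each such section is a section of $\hat K_k^{\otimes m}$, so it has order at least $m\,\hat k_E(X_k)$. \fin

The inclusions $\nu_{k+1}^*\hat K_k \subset \hat K_{k+1}$ make the cohomology of the Nash line bundles into a direct system.

\begin{thm}\label{coh}
For $j > 0$ we have $\varinjlim_k R^j(\tau_{k+1})_*\hat K_k = 0$. If $X$ is compact and $\mathcal{E}$ is a vector bundle on $X$, then for every $j$
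$$\varinjlim_k H^j\big(X_{k+1}, \hat K_k\otimes\tau_{k+1}^*\mathcal{E}\big) \simeq H^j\big(Y, K_Y\otimes\pi^*\mathcal{E}\big).$$
In particular this limit is zero when $\mathcal{E}$ is an ample line bundle and $j > 0$.
\end{thm}

\parag{Proof} The higher direct images of the canonical bundle under a desingularization vanish ([G-R.70], [T.85]). By Leray's spectral sequence,
\begin{equation}\label{GR}
R\rho_*L^n_{X_l} = L^n_{X_k} \qquad \text{for the map } \rho : X_l \to X_k,\ l \geq k.
\end{equation}
Fix $k$ and a compact set $C \subset X$. Apply theorem \ref{forms} 1) to the tower starting at $X_{k+1}$. For large $l$ it gives, near $\tau_{k+1}^{-1}(C)$, inclusions
$$\hat K_k \subset L^n_{X_{k+1}} \subset \rho_*\hat K_l \subset \rho_*L^n_{X_{l+1}},$$
where $\rho : X_{l+1} \to X_{k+1}$. So the direct systems formed with the sheaves $\hat K_k$ and with the sheaves $L^n_{X_{k+1}}$ map to each other, compatibly with the transition maps, and have the same limits. By (\ref{GR}) and the projection formula the second system is constant. Its value is $0$ for the higher direct images, and $H^j(X, L_X^n\otimes\mathcal{E}) = H^j(Y, K_Y\otimes\pi^*\mathcal{E})$ for the global cohomology. For $\mathcal{E}$ ample and $j > 0$ this group is zero by [G-R.70]. \fin

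\section{Some examples}

Here $(X_k)$ is the tower of normalized Nash transforms.

\subsection{The case $X := \{x y = z^{2^m}\} \subset \C^3$}

Write $S_d := \{xy = z^d\}$. The chart of the Nash transform of $S_{2d}$ on which $dx, dz$ is a frame is obtained by adjoining the partial derivatives of $y = z^{2d}/x$, that is, $z^{2d}/x^2$ and $z^{2d-1}/x$. Its normalization has the ring $\C[x, z, z^d/x]$, so it is $S_d$. Hence, for $j \leq m$, the space $X_j$ contains a copy of $S_{2^{m-j}}$ with the same functions $x$ and $z$.

The form $\omega := z\,dx/x = 2^m dz - z\,dy/y$ is holomorphic on $X_{reg}$. It is universal because $X$ has rational singularities. For $j < m-1$ the function $z/x$ is not holomorphic on $S_{2^{m-j-1}}$, so $\omega$ is not bounded on $X_j$. The index in theorem \ref{main} therefore cannot be bounded in terms of $n$ and $q$.

\subsection{The case $X := \{x^3 + y^3 + z^3 = 0\} \subset \C^3$}

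The Jacobian ideal has the same integral closure as $(x,y,z)^2$. So $X_1$ is the blow-up of the origin, which is smooth, and $\alpha_\infty^\bullet = L_X^\bullet$. The form $(x\,dy - y\,dx)/z^2$ is holomorphic on $X_1$ and is non-zero on the exceptional elliptic curve. It is not universal on $X$, since that curve maps to a point. So the inclusion of theorem \ref{main} can be strict.

\subsection{A tower which does not stop}

Let $X$ be the normal affine toric fourfold of [C.24]. Its normalized Nash transform contains an open set isomorphic to $X$, so every $X_k$ is singular. Normal toric varieties have rational singularities. By [K-S.21] and theorem \ref{forms} 4), there is an integer $k$ such that every local holomorphic form on $X_{reg}$, in every degree, is a K\"ahler form on $X_k$.

\parag{References}
\begin{itemize}
\item{[B.17]} Barlet, D. {\it The sheaf $\alpha_X^\bullet$}, arXiv:1707.07962.
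\item{[B.20]} Barlet, D. {\it New singularity invariants: the sheaf $\beta_X^\bullet$}, arXiv:2003.02612.
\item{[Bh-M.21]} Bhatt, B. and Mathew, A. {\it The arc-topology}, Duke Math. J. 170 (2021), arXiv:1807.04725.
\item{[B-C-H-M.10]} Birkar, C., Cascini, P., Hacon, C. and McKernan, J. {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), p. 405-468.
\item{[B-G-R.84]} Bosch, S., G\"untzer, U. and Remmert, R. {\it Non-Archimedean analysis}, Grundlehren 261, Springer (1984).
\item{[C.24]} Castillo, F., Duarte, D., Leyton-\'Alvarez, M. and Liendo, A. {\it Nash blowup fails to resolve singularities in dimensions four and higher}, arXiv:2409.19767.
\item{[C.25]} Castillo, F., Duarte, D., Leyton-\'Alvarez, M. and Liendo, A. {\it Non-normalized Nash blowup fails to resolve singularities in dimension three}, arXiv:2511.01772.
\item{[G-T.14]} Gonz\'alez P\'erez, P. D. and Teissier, B. {\it Toric geometry and the Semple-Nash modification}, RACSAM 108 (2014), arXiv:0912.0593.
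\item{[G-R.70]} Grauert, H. and Riemenschneider, O. {\it Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. 11 (1970), p. 263-292.
\item{[H.64]} Hironaka, H. {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), p. 109-326.
\item{[H.83]} Hironaka, H. {\it On Nash blowing-up}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser (1983), p. 103-111.
\item{[H-J.14]} Huber, A. and J\"order, C. {\it Differential forms in the h-topology}, Algebraic Geometry 1 (2014), arXiv:1305.7361.
\item{[K-S.21]} Kebekus, S. and Schnell, C. {\it Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021), arXiv:1811.03644.
\item{[N.75]} Nobile, A. {\it Some properties of the Nash blowing-up}, Pacific J. Math. 60 (1975), p. 297-305.
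\item{[Se.54]} Semple, J. G. {\it Some investigations in the geometry of curve and surface elements}, Proc. London Math. Soc. (3) 4 (1954), p. 24-49.
\item{[Sp.90]} Spivakovsky, M. {\it Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990), p. 411-491.
\item{[T.85]} Takegoshi, K. {\it Relative vanishing theorems in analytic spaces}, Duke Math. J. 52 (1985), p. 273-279.
\end{itemize}

\end{document}
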